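\documentclass[12pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dkl}{D_{KL}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\title{The first homology of three random Latin squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Latin square of order $n$ can be viewed as a set of $n^2$ triangles covering each edge of $K_{n,n,n}$ exactly once. Let $Y_n$ be the two dimensional complex formed by three independent uniform random Latin squares.

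We prove that over any fixed field, the probability that the first homology of $Y_n$ vanishes tends to $\frac1{2e}$. With high probability, the first Betti number is given by an explicit formula in terms of the overlaps of the three squares, and this yields its limit law.

This settles the borderline case of the model of Lubotzky and Meshulam, who gave the upper bound $\frac{17}{2e^3}$ for the limiting probability over $\F_2$.
\end{abstract}

\section{Introduction}

Let $V_1,V_2,V_3$ be disjoint sets of size $n$, whose elements are the rows, the columns and the symbols. Let $E$ be the edge set of the complete tripartite graph on these sets. A \emph{triple} is an element of $V_1\times V_2\times V_3$, and we identify it with a triangle of this graph. A \emph{partial Latin square} is a set of pairwise edge-disjoint triples. It is a \emph{Latin square} if it covers every edge.

Let $L_1,L_2,L_3$ be independent uniform random Latin squares. The random complex $Y_n$ has edge set $E$, and its set of triangles is $L_1\cup L_2\cup L_3$. Given a field $\F$, we write $\beta_i=\dim H_i(Y_n;\F)$.

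\begin{theorem}\label{thm1}
Over any field $\F$, we have
\[\lim_{n\to\infty}\PP\big(H_1(Y_n;\F)=0\big)=\frac1{2e}.\]
More generally, $\PP(\beta_1=2j)\to\frac1{2e\,j!}$ for every integer $j\ge0$, and $\beta_1/\sqrt{3n}$ converges in distribution to $\max(N,0)$, where $N$ is a standard normal variable.
\end{theorem}

The two factors $\frac12$ and $\frac1e$ come from two different obstructions. Let
\[Z_n=|L_1\cap L_2\cap L_3|\qquad\text{and}\qquad D_n=3n^2-|L_1\cup L_2\cup L_3|.\]
A triple common to the three squares shares no edge with the other triangles, and it contributes $2$ to $\beta_1$. On the other hand, if $D_n$ is too large, then there are not enough triangles to fill all the $1$-cycles. Our main result says that nothing else creates homology. Here and below, whp stands for ``with probability tending to $1$ as $n\to\infty$''.

\begin{theorem}\label{thm2}
Over any field $\F$, whp
\[\beta_1=\max\big(2Z_n,\;D_n-3n+3\big).\]
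\end{theorem}

Theorem~\ref{thm1} follows at once from Theorem~\ref{thm2} and the next lemma, which is proved in the appendix.

\begin{lemma}\label{overlap}
The pair $\big((D_n-3n)/\sqrt{3n},\,Z_n\big)$ converges in distribution to $(N,Z)$, where $N$ is standard normal, $Z$ is Poisson with mean $1$, and $N$ and $Z$ are independent.
\end{lemma}

Since the formula in Theorem~\ref{thm2} does not depend on the field, for every fixed prime $p$ the group $H_1(Y_n;\mathbb Z)$ whp has no $p$-torsion. Our proof treats one prime at a time, and we do not prove that this group is whp torsion-free.

\subsection{Background: Random complexes of bounded edge degree}

In the model of Linial and Meshulam \cite{LinM}, the triangles are independent, and the edge degrees must be logarithmic before the first homology vanishes. Lubotzky and Meshulam \cite{LM} introduced the union of $k$ random Latin squares as a model with bounded edge degrees. They proved that for $k=10^{11}$, it is whp a coboundary expander over $\F_2$. Lubotzky, Luria and Rosenthal \cite{LLR} gave a related model in all dimensions, based on Steiner systems.

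In their concluding remarks, Lubotzky and Meshulam ask how the vanishing of the first homology over a fixed field depends on $k$. For $k\le2$, there are far too few triangles. For $k=3$, they state that the limiting probability of $H_1(Y_n;\F_2)\ne0$ is at least $1-\frac{17}{2e^3}\approx0.57$. To our knowledge, it was not known whether this probability tends to $1$, and no nontrivial upper bound on $\beta_1$ was available. By Theorem~\ref{thm1}, the limit is $1-\frac1{2e}\approx0.82$.

The case $k=3$ is the borderline one, because the number of edges equals the number of triangles counted with multiplicity. The corresponding degree is also left out of the conjecture of Rosenthal and Tenenbaum \cite[Conjecture 6.1]{RT} on random Steiner complexes. In matrix terms, the triangle-edge incidence matrix is a $3n^2\times3n^2$ matrix with three ones in each row and column. It has $D_n+2$ evident row dependencies and $3n-1+2Z_n$ evident column dependencies. Theorem~\ref{thm2} says that whp its corank is the larger of these two numbers. It can be compared with the nonsingularity of random regular graphs, proved by Huang \cite{Huang} and M\'esz\'aros \cite{Mreg}. Their proofs compute the expected number of kernel vectors very precisely in a configuration model. No such model is available for Latin squares, and we only estimate the corresponding expectation up to a factor $e^{o(n^2)}$.

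\subsection{Outline of the proof}

The two obstructions give a space of trivial $1$-cocycles and a space of trivial $2$-cycles. We have to show that nontrivial cocycles and nontrivial cycles do not exist at the same time. We work over $\F_p$, and there are three steps.
\begin{itemize}
\item Step 1: Cocycles and cycles with at most $\delta n^2$ nonzero values are trivial. See Lemma~\ref{small}.
\item Step 2: The nontrivial cocycles and cycles look like uniform random functions, and they are well distributed on the $2\times2$ subsquares of $L_1$. See Lemmas~\ref{uniform} and~\ref{deficient}.
\item Step 3: If both kinds exist, then switching a $2\times2$ subsquare often decreases $\beta_1$, but it rarely increases $\beta_1$. Since switching is reversible, this situation is rare. See Section~\ref{secswitch}.
\end{itemize}

Step 1 borrows the use of link expansion from \cite{LM}, and its exploration argument is in the spirit of \cite{ALLM}. In Step 2, the exponent in the first moment is expressed through the Kullback--Leibler divergence, and its near-zeros are found with Pinsker's inequality and characters. This technique is due to M\'esz\'aros \cite{Mdet}, who also used dense graph limits to count cocycles \cite{Mgraphon}. Switching $2\times 2$ subsquares is a familiar operation, see for example \cite{KPS}.

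\section{Preliminaries}

\subsection{Random Latin squares}

Let $L$ be a uniform random Latin square. Its law is invariant under permutations of each $V_i$, and under permuting the roles of the three parts. In particular, each row of $L$ is a uniform random bijection. Throughout the paper, $n$ is assumed to be large.

The following is a special case of \cite[Theorem 1.1]{AM}.
\begin{lemma}[Allsop--Morris]\label{AMlemma}
There are constants $\alpha,\Delta>0$ such that $\PP(P\subset L)\le(\Delta/n)^{|P|}$ for every partial Latin square $P$ which occupies at most $\alpha n$ rows and at most $\alpha n$ columns.
\end{lemma}

We also use a version of Br\'egman's inequality from \cite{LL}.
\begin{lemma}[Linial--Luria]\label{LLlemma}
There is an increasing function $F$ with $F(1)=0$ and $F(r)\le\log r-2+O(r^{-1}\log^2r)$ as $r\to\infty$, such that the following holds. If each cell $(x,y)\in V_1\times V_2$ has a list of $r_{xy}\ge1$ symbols, then at most $\exp\big(\sum F(r_{xy})\big)$ Latin squares respect all the lists.
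\end{lemma}

The number of Latin squares is at least $(n!)^{2n}n^{-n^2}\ge(n/e^2)^{n^2}$, see \cite[Chapter 17]{vLW}. This leads to the following bounds, where the error terms are uniform.

\begin{lemma}\label{bounds}
Let $P$ be a partial Latin square with $k$ triples.
\begin{enumerate}[(a)]
\item We have $\PP(P\subset L)\le(e^2/n)^ke^{O(n\log^2n)}$.
\item If $k\le n^2/2$, and $S$ is a set of triples sharing no edge with $P$, then
\[\PP(P\subset L\subset P\cup S)\le e^{o(n^2)}\Big(\frac{e^2}n\Big)^k\Big(\frac{|S|}{n(n^2-k)}+\frac2{\sqrt n}\Big)^{n^2-k}.\]
\item If $w$ is a function on the triples with values in $[0,M]$ and with average $\bar w$, then
\[\EE\prod_{t\in L}w(t)\le e^{o(n^2)}\big(\bar w+3Mn^{-1/2}\big)^{n^2}.\]
\end{enumerate}
\end{lemma}
\begin{proof}
The cells of $P$ get lists of size one. For (a), the other cells get full lists. For (b), the other lists are given by $S$. We use $F(r)\le\log(r+\lceil\sqrt n\rceil)-2+o(1)$ and the inequality of arithmetic and geometric means.

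For (c), let $S$ contain each triple $t$ independently with probability $w(t)/M$. Then $\PP(L\subset S)=M^{-n^2}\EE\prod_{t\in L}w(t)$. For $a\ge0$, we have $\EE(|S|+a)^{j+1}\le(\EE|S|+a+j)\,\EE(|S|+a)^j$. Indeed, after expanding the power, the triple in the last factor either repeats one of at most $j$ earlier triples or is independent of them. Now apply (b) with $P=\emptyset$ and take the expectation over $S$.
\end{proof}

An \emph{intercalate} $I$ is a set of four pairwise edge-disjoint triples using two vertices from each part. The other four triples on these six vertices form the \emph{opposite} intercalate $I'$, which covers the same twelve edges. If $I\subset L$, then $(L\setminus I)\cup I'$ is a Latin square, obtained by \emph{switching} $I$. Let $\mathcal N(L)$ be the number of intercalates of $L$, and let $\mathcal N_x(L)$ be the number of those containing the vertex $x$.

\begin{lemma}[Kwan--Sudakov \cite{KS}]\label{KSlemma}
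For every $\varepsilon>0$, whp $\mathcal N(L)\ge(1-\varepsilon)n^2/4$.
\end{lemma}

We call $L$ \emph{$K$-tame} if $\sum_x\mathcal N_x(L)^2\le Kn^3$, and at most $Kn^2$ ordered pairs of its intercalates have a common triple.

\begin{lemma}\label{tame}
We have $\PP(L\text{ is not $K$-tame})=O(1/K)$ and $\EE\mathcal N(L)^2=O(n^4)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{AMlemma}, a fixed pattern with $v$ vertices and $\ell$ triples occurs $O(n^{v-\ell})$ times in expectation. Two distinct intercalates of $L$ have at most one common triple. For a pair of intercalates with a common vertex, we thus have $\ell=8$ and $v\le11$, or $\ell=7$ and $v\le9$, or $\ell=4$ and $v=6$. The lemma follows from Markov's inequality and from $4\mathcal N(L)^2\le n\sum_x\mathcal N_x(L)^2$.
\end{proof}

\subsection{Divergence and regular partitions}

For probability measures on a finite set, let $\Ent(\mu)=-\sum_a\mu(a)\log\mu(a)$ and $\dkl(\mu\|\nu)=\sum_a\mu(a)\log\frac{\mu(a)}{\nu(a)}$. Pinsker's inequality states that $\|\mu-\nu\|_1^2\le2\dkl(\mu\|\nu)$.

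We orient the edges cyclically, so that $E=E_1\cup E_2\cup E_3$ with $E_i=V_i\times V_{i+1}$, where the indices are taken modulo $3$. Let $\Sigma$ be a finite set. A \emph{labelling} is a map $\varphi:E\to\Sigma$. Suppose that each $V_i$ is partitioned into classes. For an edge $e$, let $\mu_e$ be the empirical distribution of the labels between the classes of the two endpoints of $e$. The next lemma is the usual combination of the multicolour regularity lemma and the triangle counting lemma \cite{KoS}.

\begin{lemma}\label{regularity}
For every $\tau>0$, there is a $Q=Q(\tau,\Sigma)$ such that every labelling $\varphi$ admits partitions of the sets $V_i$ into at most $Q$ classes with the following properties.
\begin{enumerate}[(R1)]
\item For all $\sigma\in\Sigma$, $U\subset V_i$ and $W\subset V_{i+1}$, we have $\big|\sum_{e\in U\times W}(\mathbf 1_{\varphi(e)=\sigma}-\mu_e(\sigma))\big|\le\tau n^2$.
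\item Let $w(t,\sigma_1,\sigma_2,\sigma_3)$ satisfy $|w|\le1$ and depend on the triple $t$ only through the classes of its vertices. Let $e_i\in E_i$ be the edges of $t$. Then
\[\Big|\avg_tw\big(t,\varphi(e_1),\varphi(e_2),\varphi(e_3)\big)-\avg_t\sum_{\sigma_1,\sigma_2,\sigma_3}w(t,\sigma_1,\sigma_2,\sigma_3)\prod_{i=1}^3\mu_{e_i}(\sigma_i)\Big|\le\tau.\]
\end{enumerate}
\end{lemma}

We call $\varphi$ \emph{$\varepsilon$-uniform} if (R1) holds with $\varepsilon$ in place of $\tau$ and $1/|\Sigma|$ in place of $\mu_e(\sigma)$. For such a labelling, the counting lemma \cite[Section 10.5]{Lov} says the following. Map a fixed tripartite graph to $V_1\cup V_2\cup V_3$ uniformly at random, respecting the parts. Then the joint law of the labels of its edges is within $O(\varepsilon)$ of the law of independent uniform labels.

\subsection{The trivial cocycles and cycles}

For a cochain $f:E\to\F$ and a triple $t$, we write $f(t)$ for the sum of $f$ over the three edges of $t$. Thus, $f$ is a cocycle if $f(t)=0$ for all triangles $t$ of $Y_n$. A function on the triangles of $Y_n$ is a cycle if its values around each edge add up to zero.

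If $t\in L_1\cap L_2\cap L_3$, then every $f$ supported on the edges of $t$ with $f(t)=0$ is a cocycle. These cocycles and the coboundaries span the space of \emph{trivial cocycles}. The \emph{trivial cycles} are the functions $\sum_ia_i\mathbf 1_{L_i}$ with $a_1+a_2+a_3=0$.

By Lemma~\ref{overlap}, whp
\begin{equation}\label{few}3Z_n<2n\qquad\text{and}\qquad D_n<n^2.\end{equation}
Assume \eqref{few}. A nonzero coboundary has at least $2n$ nonzero values, so the trivial cocycles span a subspace of dimension $2Z_n$ in cohomology. Each $L_i$ has a triple which is in neither of the other squares, so the trivial cycles have dimension $2$. Therefore,
\[\xi_1=\beta_1-2Z_n\qquad\text{and}\qquad\xi_2=\beta_2-2\]
are the codimensions of the trivial cocycles among all cocycles, and of the trivial cycles among all cycles. Euler's formula gives $\beta_1-\beta_2=D_n-3n+1$, that is,
\begin{equation}\label{euler}\xi_1-\xi_2=D_n-3n+3-2Z_n.\end{equation}
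So Theorem~\ref{thm2} is equivalent to the statement that whp $\min(\xi_1,\xi_2)=0$.

Betti numbers only depend on the characteristic of the field, and the rational ones are at most the ones over $\F_2$. Since we have just proved the lower bound of Theorem~\ref{thm2} over every field, it is enough to treat $\F=\F_p$. From now on, the prime $p$ is fixed.

\section{Cocycles and cycles with small support}

\begin{lemma}\label{small}
There is a $\delta\in(0,1)$ such that whp the following hold.
\begin{enumerate}[(i)]
\item Every cycle of $Y_n$ with at most $\delta n^2$ nonzero values is zero.
\item Every cocycle of $Y_n$ with at most $\delta n^2$ nonzero values is trivial.
\end{enumerate}
\end{lemma}

\subsection{Counting connected configurations}

A \emph{configuration} $T$ is a set of pairs $(t,i)$, where $t$ is a triple and $i\in\{1,2,3\}$ is its colour, such that triples of the same colour are edge-disjoint. It is \emph{present} if $t\in L_i$ for all $(t,i)\in T$. Two elements are adjacent if they share an edge, and connectivity refers to this adjacency. We write $v(T)$ for the number of vertices of $T$. In this section, $C$ denotes absolute constants which may change from line to line. By Lemmas~\ref{AMlemma} and \ref{bounds}(a),
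\begin{equation}\label{present}
\PP(T\text{ is present})\le(C/n)^{|T|}\qquad\text{if }|T|\le\alpha n\text{ or }|T|\ge n\log^3n.
\end{equation}

Let $B$ be a set of vertices, which we call \emph{heavy}. An edge is \emph{light} if it has no heavy endpoint. Let $\kappa_T(e)$ be the number of elements of $T$ containing $e$, and put
\[\Phi(T)=\sum_{e\text{ light},\ \kappa_T(e)\ge1}(\kappa_T(e)-1)-\big|\{\text{elements of $T$ with no heavy vertex}\}\big|.\]
An \emph{exploration} of $T$ is an ordering in which each element after the first is adjacent to an earlier one. Let us add the elements in such an order. The first one changes $\Phi$ by $0$ or $-1$. A later one changes $\Phi$ by the number of its light edges which are already covered, minus one if it has no heavy vertex. This increment is $0$, $1$ or $2$.

\begin{lemma}\label{count}
Consider connected configurations $T$ with $\ell$ elements, and let $k\ge0$ be an integer.
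\begin{enumerate}[(a)]
\item If $3\ell\le n$, then at most $n^2(Cn)^\ell(3\ell/n)^k$ of them satisfy $\ell-v(T)+2\ge k$.
\item Let $5d\le n$. At most $n^2(Cn)^\ell(5d/n)^k$ of them admit a set $B$ such that $|B|\le d$, each vertex outside $B$ lies in at most $d$ elements, and $\Phi(T)\ge2k+|B|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Explore $T$ by breadth-first search. It is determined by the following data: the first element; for each element, nine bits telling through which edges and colours new elements are reached; and for each later element, the vertex $x$ opposite to the edge $e$ through which it is reached. There are $3n^3$ choices for the first element and at most $n$ choices for each $x$.

In exactly $\ell-v(T)+2$ steps, the vertex $x$ has appeared before. Mark $k$ of these steps, which can be done in at most $2^\ell$ ways. A marked step has at most $3\ell$ choices for $x$. This gives (a).

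For (b), we also record which vertices of each element are heavy. Call a step \emph{pinned} if $x$ is a heavy vertex which has appeared before, or if an edge which is already covered joins $x$ to a non-heavy endpoint of $e$. A pinned step has at most $5d$ choices for $x$. Consider a step with a positive increment. Either it has an already covered light edge other than $e$, or $e$ is light and $x$ is heavy. So the step is pinned, unless it is the first appearance of a heavy vertex. Thus, there are at least $(\Phi(T)-|B|)/2\ge k$ pinned steps, and we mark $k$ of them.
\end{proof}

\begin{lemma}\label{tiny}
There is a $c_0\in(0,\min(\alpha,1/3)]$ such that whp no connected configuration $T$ with $|T|\le c_0n$ and $|T|-v(T)+2\ge\max(3,|T|/4)$ is present.
\end{lemma}
\begin{proof}
By Lemma~\ref{count}(a) and \eqref{present}, the expected number of such configurations is at most $\sum_\ell n^2C^\ell(3\ell/n)^3(3c_0)^{\ell/4-3}$. This is $O(1/n)$ if $c_0$ is small enough.
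\end{proof}

\subsection{The proof of Lemma~\ref{small}(i)}

Take a connected component of the support of a nonzero cycle, and give each of its triples the colour of one square containing it. We get a present connected configuration $T$ of distinct triples, in which no edge is covered exactly once. We show that whp there is no such $T$ with $\ell=|T|\le\delta n^2$.

Let $B$ be a set of heavy vertices and let $U\subset T$. Let $q_j$ be the number of elements of $U$ with $j$ heavy vertices, and let $b(U)$ be the number of edges covered exactly once by $U$. There are $3q_0+q_1$ incidences between elements of $U$ and light edges. Also, $q_2+q_3\le\frac32|B|^2$. Therefore,
\begin{equation}\label{Philow}
\Phi(U)\ge\frac{3q_0+q_1-b(U)}2-q_0\ge\frac12\Big(|U|-\frac32|B|^2-b(U)\Big).
\end{equation}

\emph{Case 1: $\ell\le c_0n$.} The link of a vertex in $T$ is a simple bipartite graph of minimum degree at least $2$, so it has at least $4$ edges. Thus, $\ell\ge4$ and $v(T)\le3\ell/4$. This case is excluded by Lemma~\ref{tiny}.

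\emph{Case 2: $n\log^3n\le\ell\le\delta n^2$.} Let $B$ consist of the vertices in more than $d=10\sqrt\ell$ elements. Then $|B|\le0.3\sqrt\ell$, and \eqref{Philow} gives $\Phi(T)\ge0.43\ell\ge2\lceil\ell/5\rceil+|B|$. By Lemma~\ref{count}(b) and \eqref{present}, the expected number of such $T$ is at most $\sum_\ell n^2C^\ell(50\sqrt\delta)^{\ell/5}$. This tends to $0$ if $\delta$ is small enough.

\emph{Case 3: $c_0n<\ell<n\log^3n$.} Here \eqref{present} is not available, so we find an unlikely configuration of size $o(n)$ inside $T$. Let $B$ consist of the vertices in more than $d=n^{3/4}$ elements. Then $|B|\le n^{1/3}$. Let $U_0\subset T$ be connected of size $u=\lfloor n/\log n\rfloor$, and let $U_j$ be the set of elements of $T$ within distance $j$ of $U_0$. Since $\ell/u=O(\log^4n)$, there is a $j=O(\log\log n)$ with $|U_{j+1}|\le1.1|U_j|$. Each edge covered exactly once by $U_j$ lies in an element of $U_{j+1}\setminus U_j$. So $b(U_j)\le0.3|U_j|$, and \eqref{Philow} gives $\Phi(U_j)\ge u/4$.

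Explore $U_0$ first, and then the rest of $U_j$ in increasing order of the distance from $U_0$. At least $u/8$ elements have a positive increment. Select $\lceil u/8\rceil$ of them. Let $T'$ consist of
\begin{itemize}
\item $U_0$ and the selected elements,
\item for each previously covered edge of a selected element, one earlier element containing it,
\item a shortest path to $U_0$ from each of the elements above.
\end{itemize}
Then $|T'|=O(u\log\log n)=o(n)$. The induced order is an exploration of $T'$, and the selected elements keep their increments. Thus, $\Phi(T')\ge u/8-1\ge2\lceil u/20\rceil+|B|$. By Lemma~\ref{count}(b) and \eqref{present}, the expected number of such $T'$ is at most
\[n^3C^{O(u\log\log n)}\big(5n^{-1/4}\big)^{u/20}=o(1).\]
This proves part (i).

\subsection{The proof of Lemma~\ref{small}(ii)}

Suppose that (ii) fails. Let $f$ be a nontrivial cocycle whose support $G$ is as small as possible, and let $s=|G|\le\delta n^2$. No triangle of $Y_n$ contains exactly one edge of $G$. By minimality, $G$ contains no edge of a triple in $L_1\cap L_2\cap L_3$.

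\emph{Case 1: $s\le c_0n/2$.} Call two edges of $G$ adjacent if they lie in a common triangle of $Y_n$, and let $G'$ be a component of $G$. Let $T$ consist of the pairs $(t,i)$ with $t\in L_i$ such that $t$ contains an edge of $G'$. This is a connected configuration. Let $\ell_2$ and $\ell_3$ be the numbers of its elements with two and with three edges in $G'$. Then $2\ell_2+3\ell_3=3|G'|$ and $|T|=\ell_2+\ell_3\le c_0n$.

The graph $G'$ is connected and covers the vertices of $T$. It contains at least $\ell_3/3$ edge-disjoint triangles, so $v(T)\le|G'|+1-\ell_3/3$. It follows that
\[|T|-v(T)+2\ge|T|/3+1.\]
If $|T|=3$, then the three triples have two common edges, so they coincide, which is impossible. Hence $|T|\ge4$, and this case is excluded by Lemma~\ref{tiny}.

\emph{Case 2: $s>c_0n/2$.} We first show that many edges of $G$ have two endpoints of low degree. The \emph{link} of a vertex $x$ is the bipartite multigraph on the $2n$ neighbours of $x$, with one edge for each pair $(t,i)$ such that $x\in t\in L_i$. The next lemma is a routine estimate, see the appendix.

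\begin{lemma}\label{links}
There is a $\kappa\in(0,1)$ such that whp, in every link, each vertex set $U$ with $n^{1/3}\le|U|\le n$ has at least $\kappa|U|$ edges leaving it.
\end{lemma}

Assume this event. Let $d=\sqrt{24ps/\kappa}$, and let $B$ be the set of vertices of degree more than $d$ in $G$. Then $|B|\le2s/d$. Let $s_0$ be the number of light edges of $G$.

Fix $x\in B$. Put $f_x(y)=f(xy)$ if the edge is oriented from $x$ to $y$, and $f_x(y)=-f(yx)$ otherwise. Adding a coboundary shifts $f_x$ by any given constant and changes no other edges. So by minimality, $0$ is a most frequent value of $f_x$. Apply Lemma~\ref{links} to the support of $f_x$ if it has size at most $n$. Otherwise, apply it to the zero set of $f_x$, which has size at least $2n/p$. In both cases, $f_x$ is nonconstant on at least $(\kappa/p)\deg_G(x)$ edges of the link. Since $f$ is a cocycle, all these edges belong to $G$.

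We sum this over $x\in B$. A light edge of $G$ is counted at most three times. The edges with a heavy endpoint are counted at most $3|B|^2$ times in total. Thus,
\[\frac\kappa p(s-s_0)\le3s_0+3|B|^2\le3s_0+\frac{\kappa s}{2p},\qquad\text{so}\qquad s_0\ge\frac{\kappa s}{8p}.\]

Next, we count the candidates for $G$ given $L_1$ and $L_2$. Call an edge set \emph{closed} if no triple of $L_1\cup L_2$ contains exactly one of its edges. Define its components through the triples of $L_1\cup L_2$, and let $\mathcal C$ be the family of nonempty connected closed sets. We claim that the expected number of members of $\mathcal C$ of size $j$ is at most $nC_1^j$, for an absolute constant $C_1$.

For $j>c_0n$, this follows from the deterministic bound $3n^2(4e)^j$ on the number of connected sets. For $j\le c_0n$, the triples of $L_1$ and $L_2$ containing an edge of the set form a connected configuration $T$ with $\ell\le j$ elements. The last element of an exploration has two edges which are already covered, so $\ell-v(T)+2\ge1$. Each $T$ comes from at most $2^{3\ell}$ sets. So the claim follows from Lemma~\ref{count}(a) with $k=1$ and \eqref{present}.

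By Markov's inequality, whp $\sum_{G'\in\mathcal C}(2C_1)^{-|G'|}\le n\log\log n$. On this event,
\[\sum_{G\text{ closed}}(2C_1)^{-|G|}\le\prod_{G'\in\mathcal C}\big(1+(2C_1)^{-|G'|}\big)\le(\log n)^n.\]
So for every $s$, there are at most $(\log n)^n(2C_1)^s$ closed sets of size $s$.

Finally, we reveal $L_3$. Fix a set $G$ of size $s$ with $s_0\ge\kappa s/(8p)$. A third of its light edges lie in one class $E_i$. By averaging, at least $c_1s$ of them run between two sets of $\lfloor\alpha n\rfloor$ vertices, where $c_1=\alpha^2\kappa/(48p)$. The triple of $L_3$ on such an edge must contain another edge of $G$, which leaves at most $2d$ choices for it. By Lemma~\ref{AMlemma}, this happens for all these edges with probability at most $(2d\Delta/n)^{c_1s}$, provided that $\delta$ is small. Hence, Case 2 has probability at most
\[o(1)+\sum_{c_0n/2<s\le\delta n^2}(\log n)^n(2C_1)^s\Big(\frac{2\Delta\sqrt{24ps/\kappa}}n\Big)^{c_1s}.\]
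For $s\le n^{3/2}$, the last factor is at most $n^{-c_1s/5}$, which outweighs the other two. For $s>n^{3/2}$, we have $(\log n)^n\le e^s$, and the terms are at most $2^{-s}$ if $\delta$ is small enough. So the sum tends to $0$, and part (ii) is proved.

\section{Estimating the number of non-uniform labellings}

Fix $m\ge1$ and let $A=\F_p^m$. We encode $m$-tuples of cocycles and of cycles by labellings of two types. Each labelling $\varphi$ comes with three sets of triples $S_1(\varphi),S_2(\varphi),S_3(\varphi)$.

\emph{Type 1.} Here $\Sigma=A$, we write $\varphi=f$, and $S_i(\varphi)=\{t:f(t)=0\}$ for each $i$. The labelling is \emph{far} if for every nonzero linear map $\lambda:A\to\F_p$, the cochain $\lambda\circ f$ differs from each coboundary on more than $\delta n^2$ edges.

\emph{Type 2.} Here $\Sigma=\{(a_1,a_2,a_3)\in A^3:a_1+a_2+a_3=0\}$, and we write $\varphi=(g_1,g_2,g_3)$. The set $S_i(\varphi)$ consists of the triples $t$ on whose three edges $g_i$ is constant, and $g_i(t)$ denotes this common value. The labelling is \emph{far} if for every nonzero $\lambda$, the map $(\lambda\circ g_i)_{i=1}^3$ differs from each constant map on more than $\delta n^2$ edges.

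A labelling is \emph{valid} if $L_i\subset S_i(\varphi)$ for $i=1,2,3$.

\begin{lemma}\label{bridge}
Assume \eqref{few} and the conclusions of Lemma~\ref{small}. If $\xi_j\ge m$, then there is a valid far labelling of type $j$.
\end{lemma}
\begin{proof}
For $j=1$, take $m$ cocycles which are independent modulo the trivial ones, and use Lemma~\ref{small}(ii).

For $j=2$, take $m$ cycles which are independent modulo the trivial ones, and regard them as an $A$-valued cycle $z$. For $t\in L_i$, let $g_i$ be $z(t)$ on the edges of $t$ if $L_i$ is the first square containing $t$, and let it be zero otherwise. This labelling is valid. Suppose that $(\lambda\circ g_i)_i$ equals the constant $(a_i)_i$ outside $\delta n^2$ edges. Then $\sum a_i=0$, and $\lambda\circ z-\sum a_i\mathbf 1_{L_i}$ is a cycle with at most $\delta n^2$ nonzero values. By Lemma~\ref{small}(i), the cycle $\lambda\circ z$ is trivial, so $\lambda=0$.
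\end{proof}

\begin{lemma}\label{uniform}
For every $\varepsilon>0$, whp all valid far labellings of either type are $\varepsilon$-uniform.
\end{lemma}
\begin{proof}
Let $\tau=\tau_n$ tend to $0$ so slowly that $\tau\ge1/\log n$ and $Q(\tau,\Sigma)\le\log n$. Put $\eta=\tau^{1/3}$. For each labelling, fix partitions as in Lemma~\ref{regularity}. These partitions together with $\mu=(\mu_e)$ form its \emph{profile}. There are $e^{o(n^2)}$ profiles.

If $h(e,\sigma)$ depends on $e$ only through the classes of its endpoints, then
\begin{equation}\label{typeid}\sum_eh(e,\varphi(e))=\sum_e\sum_\sigma\mu_e(\sigma)h(e,\sigma).\end{equation}
In particular, each labelling with profile $\mu$ has mass $\exp(-\sum_e\Ent(\mu_e))$ under the product of the measures $\mu_e$. So there are at most $\exp(\sum_e\Ent(\mu_e))$ such labellings.

For both types, we define a quantity $J(\mu)\ge0$ with the following two properties.
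\begin{enumerate}[(A)]
\item The expected number of valid labellings with profile $\mu$ is at most $\exp(-n^2J(\mu)+o(n^2))$, uniformly in $\mu$.
\item If $J(\mu)\to0$ along a sequence of far labellings with $n\to\infty$, then $\avg_e\|\mu_e-\mathrm{unif}_\Sigma\|_1\to0$.
\end{enumerate}
By (B) and (R1), there is a $c>0$ such that for large $n$, each far labelling which is not $\varepsilon$-uniform has $J(\mu)\ge c$. The lemma then follows by summing (A) over the profiles.

\emph{Type 1.} For an edge $e$, choose a uniform triple containing $e$. Let $X,X'$ be independent, with the laws that $\mu$ assigns to the other two edges of this triple. Let $\nu_e$ be the resulting law of $-X-X'$. For a triple $t$ whose edge in $E_i$ is $e$, put
\[w(t)=\frac{\mathbf 1_{f(t)=0}}{\nu_e(f(e))+\eta}.\]
By (R2), we have $\bar w\le\avg_{e\in E_i}\sum_a\mu_e(a)\frac{\nu_e(a)}{\nu_e(a)+\eta}+\frac\tau\eta\le1+o(1)$. The product $\prod_{t\in L}w(t)$ has the same value for all Latin squares $L\subset S_i(f)$, because $L$ covers each edge of $E_i$ once. So Lemma~\ref{bounds}(c) gives
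\[\PP(L_i\subset S_i(f))\le e^{o(n^2)}\prod_{e\in E_i}\big(\nu_e(f(e))+\eta\big).\]
Multiplying over $i$ and using \eqref{typeid}, we obtain (A) with
\[J(\mu)=\frac1{n^2}\sum_{e\in E}\dkl\Big(\mu_e\,\Big\|\,\frac{\nu_e+\eta}{1+|A|\eta}\Big).\]

Assume that $J(\mu)\to0$. By Pinsker's inequality, $\avg_e\|\mu_e-\nu_e\|_1\to0$. Fix a nonzero $\lambda$ and the character $\chi=\exp(2\pi i\lambda/p)$ of $A$. Let $a,b,c$ be the restrictions of $e\mapsto\sum_\sigma\mu_e(\sigma)\chi(\sigma)$ to $E_1,E_2,E_3$. Then
\[\avg_{x,y}\Big|\overline{a(x,y)}-\avg_zb(y,z)c(z,x)\Big|\to0,\]
and the same holds for the two cyclic shifts. Put $\omega=\avg_{x,y,z}a(x,y)b(y,z)c(z,x)$. For the normalized $L^2$ norms, it follows that $\|a\|^2$, $\|b\|^2$ and $\|c\|^2$ are all $\omega+o(1)$. On the other hand, $|\omega|\le\|a\|\|b\|\|c\|$ by the Cauchy--Schwarz inequality. So each limit point of $\omega$ lies in $[0,1]$ and satisfies $\omega\le\omega^{3/2}$, that is, it is $0$ or $1$.

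If $\omega\to1$ along a subsequence, then (R2) gives $\avg_t\chi(f(t))\to1$. Thus, $\lambda(f(t))=0$ for all but $o(n^3)$ triples. By Lemma~\ref{cone} in the appendix, $\lambda\circ f$ agrees with a coboundary outside $o(n^2)$ edges, so $f$ is not far. Hence, $\|a\|,\|b\|,\|c\|\to0$ for every nontrivial character. Fourier inversion gives (B).

\emph{Type 2.} Let $\mu_e^i$ and $\mu_e^{ij}$ be the marginals of $\mu_e$. For $t\in S_i(\varphi)$, put
\[w(t)=\prod_{e\subset t}\big(\mu^i_e(g_i(e))+\eta\big)^{-2/3},\]
and put $w(t)=0$ for the other triples. Then $w\le\eta^{-2}$. By (R2), we have $\bar w\le R_i+o(1)$, where
\[R_i=\avg_t\sum_{a\in A}\prod_{e\subset t}\mu_e^i(a)^{1/3}.\]
The inequality of arithmetic and geometric means shows that $R_i\le1$. As before, Lemma~\ref{bounds}(c) and \eqref{typeid} give
\[\PP(L_i\subset S_i(\varphi))\le\exp\Big(-(1-R_i)n^2-\frac23\sum_e\Ent(\mu_e^i)+o(n^2)\Big).\]
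Any two coordinates of a label determine the third one. Therefore,
\[2\sum_i\Ent(\mu^i_e)-3\Ent(\mu_e)=\sum_{i<j}\dkl(\mu_e^{ij}\|\mu_e^i\otimes\mu_e^j),\]
and (A) holds with
\[J(\mu)=\sum_i(1-R_i)+\frac1{3n^2}\sum_e\sum_{i<j}\dkl(\mu_e^{ij}\|\mu_e^i\otimes\mu_e^j).\]

Assume that $J(\mu)\to0$. The continuous function $\frac{x+y+z}3-(xyz)^{1/3}$ vanishes on $[0,1]^3$ only when $x=y=z$. So $R_i\to1$ implies that for a uniform random triple, the measures $\mu_e^i$ of its three edges have expected distance $o(1)$. Resampling the vertices of the triple one at a time, we see that $\avg_e\|\mu_e^i-\mu^i\|_1\to0$. Here $\mu^i=\avg_e\mu_e^i$ is the empirical distribution of $g_i$. Now Pinsker's inequality gives
\begin{equation}\label{pairind}\avg_e\|\mu_e^{ij}-\mu^i\otimes\mu^j\|_1\to0\qquad\text{for all }i<j.\end{equation}
Take $\lambda$ and $\chi$ as above, and let $x_i=\sum_a\mu^i(a)\chi(a)$. Since the three coordinates add up to zero, \eqref{pairind} shows that $|x_1|=|x_2||x_3|+o(1)$, and similarly for the other indices. Thus, the only possible limit points of $(|x_1|,|x_2|,|x_3|)$ are $(0,0,0)$ and $(1,1,1)$. In the second case, each $\lambda\circ g_i$ is constant outside $o(n^2)$ edges, so $\varphi$ is not far. Hence, each $\mu^i$ tends to the uniform measure on $A$, and (B) follows from \eqref{pairind}.
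\end{proof}

\section{Switching intercalates -- The proof of Theorem~\ref{thm2}}\label{secswitch}

Let $I\subset S_1(\varphi)$ be an intercalate with opposite $I'$. For type 1, the \emph{rank} of $I$ is the dimension of the span of the vectors $f(t)\in A$ with $t\in I'$. For type 2, it is the dimension of the span of the vectors $g_1(t)-g_1(t')$ with $t,t'\in I$. We call $I$ \emph{deficient} if its rank is less than $\min(m,3)$.

Let $\theta_m$ be the probability that three independent uniform vectors of $A$ span a space of dimension less than $\min(m,3)$. Then
\[\theta_1=p^{-3}\le\frac18\qquad\text{and}\qquad0<\theta_m\le p^{3-m}\quad\text{for }m\ge3.\]
The next lemma is proved in Section~\ref{secdef}.

\begin{lemma}\label{deficient}
Fix $m$ and $K$. Whp the following holds. If $L_1$ is $K$-tame, then for each valid far labelling of either type, fewer than $\theta_mn^2/2$ intercalates of $L_1$ are deficient.
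\end{lemma}

The rank controls the effect of a switching.

\begin{lemma}\label{switch}
Suppose that the intercalate $I\subset L_1$ has rank $r_1$ for some valid labelling of type 1, and rank $r_2$ for some valid labelling of type 2. The two labellings may have different values of $m$. Then switching $I$ changes $\beta_1$ by an amount between $-3$ and $3-r_1-r_2$.
\end{lemma}
\begin{proof}
Let $W$ be the space of cochains $f$ which vanish on the triples of $L_1\setminus I$, $L_2$ and $L_3$, and satisfy $\sum_{t\in I}f(t)=0$. The last sum equals $\sum_{t\in I'}f(t)$. The cocycle spaces before and after the switching are the kernels of the maps $f\mapsto(f(t))_{t\in I}$ and $f\mapsto(f(t))_{t\in I'}$ on $W$. Let $a,a'\le3$ be the ranks of these maps. Then $\beta_1$ changes by $a-a'$.

The coordinates of the labelling of type 1 lie in $W$, so $a'\ge r_1$. For the labelling of type 2 and any cochain $f$, we have
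\[\sum_i\sum_{t\in L_i}f(t)g_i(t)=\sum_ef(e)\sum_ig_i(e)=0.\]
Hence, each $f\in W$ satisfies $\sum_{t\in I}f(t)g_1(t)=0$ and $\sum_{t\in I}f(t)=0$. These are $r_2+1$ independent linear conditions on $(f(t))_{t\in I}$, so $a\le3-r_2$.
\end{proof}

The zero labellings are valid, so Lemma~\ref{switch} can always be used with $r_1=0$ or $r_2=0$.

\begin{proof}[Proof of Theorem~\ref{thm2}]
Fix $m\ge6$ and $K$. Let $\mathcal G$ be the event that
\begin{itemize}
\item \eqref{few} and the conclusions of Lemma~\ref{small} hold,
\item $L_1$ is $K$-tame and $\mathcal N(L_1)\ge0.24n^2$,
\item the conclusion of Lemma~\ref{deficient} holds both for $A=\F_p$ and for $A=\F_p^m$.
\end{itemize}
By Lemmas~\ref{KSlemma} and \ref{tame}, we have $\PP(\mathcal G^c)=O(1/K)+o(1)$.

Assume that $\mathcal G$ holds and $\max(\xi_1,\xi_2)\ge m$. By Lemmas~\ref{bridge} and~\ref{deficient}, there is a valid labelling for which all but $\theta_mn^2/2$ intercalates of $L_1$ have rank $3$. So by Lemma~\ref{switch},
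\begin{equation}\label{up}\text{at most $\theta_mn^2/2$ switchings in $L_1$ increase $\beta_1$.}\end{equation}
If in addition $\min(\xi_1,\xi_2)\ge1$, then there is also a valid labelling of the other type for which all but $\theta_1n^2/2$ intercalates have rank $1$. Since $\theta_1,\theta_m\le1/8$, in this case
\begin{equation}\label{down}\text{at least $n^2/10$ switchings in $L_1$ decrease $\beta_1$.}\end{equation}

Let $\mathcal B$ be the event that $\mathcal G$ holds, $\min(\xi_1,\xi_2)\ge1$ and $\max(\xi_1,\xi_2)\ge m+11$. A switching changes $\beta_1$ by at most $3$, and it changes $Z_n$ and $D_n$ by at most $4$. So it changes $\xi_1$ and $\xi_2$ by at most $11$. Thus, a decreasing switching starting from $\mathcal B$ is the inverse of an increasing switching starting from a point where $\max(\xi_1,\xi_2)\ge m$. The measure on triples of Latin squares is uniform, so double counting with \eqref{up} and \eqref{down} gives
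\[\frac{n^2}{10}\PP(\mathcal B)\le\frac{\theta_mn^2}2+\EE\big(\mathcal N(L_1)\mathbf 1_{\mathcal G^c}\big)\le\frac{\theta_mn^2}2+O(n^2)\sqrt{\PP(\mathcal G^c)}.\]
In the last step, we used Lemma~\ref{tame} and the Cauchy--Schwarz inequality.

By \eqref{euler} and Lemma~\ref{overlap}, $|\xi_1-\xi_2|$ tends to infinity in probability. So whp $\max(\xi_1,\xi_2)\ge m+11$, and
\[\limsup_{n\to\infty}\PP\big(\min(\xi_1,\xi_2)\ge1\big)\le5\theta_m+O(K^{-1/2}).\]
Letting $m$ and $K$ tend to infinity completes the proof.
\end{proof}

\subsection{The proof of Lemma~\ref{deficient}}\label{secdef}

Fix the type, and put $\theta=\theta_m$ and $h=1/|\Sigma|$. We choose small constants $\gamma$ and then $\varepsilon$ at the end. The hidden constants below may depend on $p,m,K$, but not on $\gamma$ and $\varepsilon$. By Lemma~\ref{uniform}, it is enough to consider $\varepsilon$-uniform labellings. Fix one such $\varphi$, and write $S=S_1(\varphi)$.

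For independent uniform labels, a triple lies in $S_i(\varphi)$ with probability $h$, even after conditioning on the label of one of its edges. So the counting lemma, applied to a triangle and to two triangles with a common edge, gives
\begin{equation}\label{degs}
|S_i(\varphi)|=(h+O(\varepsilon))n^3\qquad\text{and}\qquad\sum_{e\in E}|\deg_S(e)-hn|=O(\sqrt\varepsilon)n^3.
\end{equation}
Here $\deg_S(e)$ is the number of triples of $S$ containing $e$.

For independent uniform labels, an intercalate $I$ lies in $S$ with probability $h^4$. Given this, it is deficient with probability $\theta$. For type 2, this holds because the four values $g_1(t)$ are independent and uniform. For type 1, it holds because $I\cup I'$ is a sphere, so $\sum_{t\in I}f(t)=\sum_{t\in I'}f(t)$ is the only linear relation among the eight values $f(t)$. There are $2\binom n2^3\le n^6/4$ intercalates in total. So by the counting lemma, for small $\varepsilon$,
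\begin{equation}\label{cand}\text{$S$ contains at most $0.3\,\theta h^4n^6$ deficient intercalates.}\end{equation}

Let $K'=80K/\theta$, $K''=240K'/\theta$ and $k=\lfloor\gamma n^2\rfloor$, where $\gamma\le\theta/(40K')$. Call a sequence of $k$ deficient intercalates in $S$ \emph{admissible} if they are pairwise edge-disjoint, and each vertex lies in at most $K''\gamma n+1$ of them. Let $\mathcal A$ be the event that $L_1\subset S$, that $L_1$ is $K$-tame, and that it has at least $\theta n^2/2$ deficient intercalates.

On $\mathcal A$, the square $L_1$ contains at least $(0.4\,\theta n^2)^k$ admissible sequences. To see this, first discard the intercalates which share a triple with more than $K'$ intercalates of $L_1$, and those which contain a vertex $x$ with $\mathcal N_x(L_1)>K'n$. By tameness, we discard at most $2Kn^2/K'=\theta n^2/40$ intercalates. Now choose the terms of the sequence one by one. At each step, at most $kK'\le\theta n^2/40$ intercalates share a triple with an earlier term. At most $6n/K''$ vertices already lie in at least $K''\gamma n$ terms, and they exclude at most $6K'n^2/K''=\theta n^2/40$ intercalates. So at least $0.4\,\theta n^2$ choices remain.

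Now fix an admissible sequence. Let $P$ be the union of its terms, and let $s=|P|/n^2=4k/n^2$. Let $S'$ be the set of triples of $S$ sharing no edge with $P$. A vertex $x$ lies in $\deg_P(x)=O(\gamma n)$ triples of $P$. There are $\deg_P(x)^2$ triples through $x$ whose two edges at $x$ are both covered by $P$. So by \eqref{degs},
\[|S'|\le|S|-\sum_{e\text{ covered by }P}\deg_S(e)+\sum_x\deg_P(x)^2\le hn^3\big(1-3s+O(\gamma^2+\sqrt\varepsilon)\big).\]
We insert this into Lemma~\ref{bounds}(b). Since $\big(\frac{1-3s}{1-s}\big)^{1-s}=e^{-2s+O(s^2)}$, the factor $e^{2sn^2}$ cancels, and we get
\[\PP(P\subset L_1\subset S)\le h^{n^2}(hn)^{-4k}\exp\big(O(\gamma^2+\sqrt\varepsilon)n^2\big).\]
Summing over the admissible sequences and using \eqref{cand}, we obtain
\[\PP(\mathcal A)\le h^{n^2}\Big(\frac34\Big)^k\exp\big(O(\gamma^2+\sqrt\varepsilon)n^2\big).\]

By Lemma~\ref{bounds}(b) and \eqref{degs}, we also have $\PP(L_i\subset S_i(\varphi))\le h^{n^2}e^{O(\varepsilon)n^2}$ for $i=2,3$. The three squares are independent, and there are $h^{-3n^2}$ labellings. So the probability that the conclusion of the lemma fails for some valid $\varepsilon$-uniform labelling is at most
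\[\exp\Big(\big(-\gamma\log\tfrac43+O(\gamma^2+\sqrt\varepsilon)\big)n^2\Big).\]
This tends to $0$ if we choose $\gamma$ small enough, and then $\varepsilon$ small enough.

\begin{remark}
We used that $|\xi_1-\xi_2|$ is large. On the event that $|D_n-3n|$ is bounded, whose probability tends to $0$, the matrix is nearly square after removing the trivial dependencies. We expect that torsion appears there with probability bounded away from zero, but the argument above does not address this.
\end{remark}

\appendix
\section{Appendix}

\subsection{The proof of Lemma~\ref{overlap}}

We first prove the following claim.

\emph{Let $w\in\{1,2\}$, and let $W$ be a deterministic union of $w$ Latin squares with $|W|=(w+o(1))n^2$. Let $W_0$ be a deterministic partial Latin square with $(1+o(1))n$ triples, such that $o(n^2)$ pairs of them have a common row. Put $X=(|L\cap W|-|W|/n)/\sqrt{wn}$. Then $(X,|L\cap W_0|)$ converges in distribution to $(N,Z)$.}

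We generate $L$ from a uniform Latin square $L'$ and an independent uniform permutation $\pi$ of the rows, by letting $(x,y,z)\in L$ if $(\pi(x),y,z)\in L'$. For $t=(x,y,z)$, let $\rho(t)$ be the row $x'$ with $(x',y,z)\in L'$. Let $M(x,x')$ be the number of triples $t\in W$ in row $x$ with $\rho(t)=x'$. Then $|L\cap W|=\sum_xM(x,\pi(x))$.

Each row of $L'$ is a uniform bijection, so $\PP(M(x,x')\ge j)\le2^j/j!$. Thus, whp all entries of $M$ are at most $\log n$. The row and column sums of $M$ are at most $wn$, and their average is $(w+o(1))n$.

The sum $\Gamma=\sum M(x,x')(M(x,x')-1)$ counts the ordered pairs of distinct triples of $W$ with the same row and the same value of $\rho$. There are $(w^2+o(1))n^3$ ordered pairs with the same row, distinct columns and distinct symbols. By permuting the symbols, we see that each of them is counted with probability $1/(n-1)$. No other pair can be counted. So $\EE\Gamma=(w^2+o(1))n^2$.

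Consider two such pairs, with symbols $\{z_1,z_2\}$ and $\{z_3,z_4\}$. If these sets differ, then we may assume that $z_2\notin\{z_3,z_4\}$ and $z_4\notin\{z_1,z_2\}$. By permuting the symbols other than $z_1$ and $z_3$, we see that both pairs are counted with probability at most $1/((n-2)(n-3))$. The $O(n^4)$ choices with equal symbol sets contribute $O(n^3)$ to $\EE\Gamma^2$. Hence, $\EE\Gamma^2\le(w^4+o(1))n^4$, and $\Gamma/n^2\to w^2$ in probability.

Let $\tilde M$ be obtained from $M$ by subtracting the row and column means and adding back the overall mean. By the above, whp $\sum\tilde M(x,x')^2=(w+o(1))n^2$ and $\max|\tilde M(x,x')|=O(\log n)$. Hoeffding's combinatorial central limit theorem \cite{Hoef} states that $\sum_xM(x,\pi(x))$ has variance $\frac1{n-1}\sum\tilde M(x,x')^2$, and that it is asymptotically normal when $\max\tilde M(x,x')^2=o\big(\frac1n\sum\tilde M(x,x')^2\big)$. So given $L'$ outside an event of probability $o(1)$, the variable $X$ is asymptotically standard normal.

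Next, let $\Omega$ be the set of pairs $(x,\rho(t))$, where $t=(x,y,z)\in W_0$. Two distinct triples of $W_0$ have the same value of $\rho$ with probability at most $1/(n-1)$. Thus, whp $|\Omega|=|W_0|-o(n)$, and $o(n^2)$ pairs of elements of $\Omega$ have a common coordinate. Fix an $L'$ with all the properties above, and let $Z'=|\{x:(x,\pi(x))\in\Omega\}|$. The nonnegative variable $|L\cap W_0|-Z'$ has mean $(|W_0|-|\Omega|)/n=o(1)$, so we may replace $|L\cap W_0|$ by $Z'$.

Fix $j$, and write $(a)_j$ for the falling factorial. There are $(1+o(1))n^j$ ordered $j$-tuples in $\Omega$ with distinct first coordinates and distinct second coordinates. Each of them is contained in the graph of $\pi$ with probability $1/(n)_j$. Conditioning on this event can be realized by applying at most $j$ transpositions to $\pi$, which changes $X$ by $O(j\log n/\sqrt n)$. Therefore,
\[\EE\big((Z')_je^{iuX}\big)\to e^{-u^2/2}\qquad\text{for every real }u.\]
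Since $\EE(Z')_j\le(2e)^j$, we can sum these limits with the weights $(y-1)^j/j!$, where $|y|\le1$. We get $\EE(y^{Z'}e^{iuX})\to e^{y-1}e^{-u^2/2}$, which proves the claim.

The first coordinate of the claim with $W=L_1$ shows that $(|L_1\cap L_2|-n)/\sqrt n$ is asymptotically standard normal. The expected number of ordered pairs of distinct triples of $L_1\cap L_2$ with a common row is $n$. So whp we can apply the claim to $L_3$, with $W=L_1\cup L_2$ and $W_0=L_1\cap L_2$. Here $|W|/n=2n+O(1)$, and the conditional limit law does not depend on $L_1$ and $L_2$. The lemma follows, because $D_n=|L_1\cap L_2|+|L_3\cap W|$ and $Z_n=|L_3\cap W_0|$.

\subsection{The proof of Lemma~\ref{links}}

Each link is the union of three independent uniform perfect matchings. Let $|U|=k\le n$, and let $r=\lceil(1-\kappa)k/2\rceil$ and $j=k-2r\le\kappa k$. If fewer than $\kappa k$ edges leave $U$, then each matching has at least $r$ edges inside $U$. In particular, $U$ has at least $r$ vertices on each side, and $2r\le k$. There are at most $\binom nr^2\binom{2n}j$ such sets $U$. If the two sides of $U$ have sizes $a$ and $b$, then one matching has at least $r$ edges inside $U$ with probability at most $\binom ar\binom br/\binom nr\le\binom kj/\binom nr$. So for small $\kappa$, the probability that a given link has a bad set of size $k$ is at most
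\[\binom{2n}j\binom kj^3\binom nr^{-1}\le\Big(\Big(\frac e\kappa\Big)^{4\kappa}\Big(\frac k{2n}\Big)^{1/3-\kappa}\Big)^k\le0.9^k.\]
It remains to sum over $k\ge n^{1/3}$ and over the $3n$ links.

\subsection{Cochains with a small coboundary}

The following lemma is a form of the coboundary expansion of the complete tripartite complex, compare \cite{DK}.

\begin{lemma}\label{cone}
Let $f:E\to\F_p$. If $f(t)\ne0$ for at most $\rho n^3$ triples, then $f$ agrees with a coboundary outside at most $7\rho n^2$ edges.
\end{lemma}
\begin{proof}
Choose $x_0\in V_1$ and $z_0\in V_3$ uniformly and independently. The edges at $z_0$ and the edges between $x_0$ and $V_3$ form a spanning tree. After subtracting a coboundary, which does not change the values $f(t)$, we may assume that $f$ vanishes on this tree. Then for all $(x,y,z)\in V_1\times V_2\times V_3$,
\[f(xy)=f(x,y,z_0),\qquad f(yz)=f(x_0,y,z)-f(x_0,y,z_0),\qquad f(zx)=f(x,y,z)-f(xy)-f(yz).\]
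For uniform $x,y,z$, these are nonzero with probability at most $\rho$, $2\rho$ and $4\rho$, respectively. So some choice of $x_0$ and $z_0$ works.
\end{proof}

\end{document}
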